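\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Multidimensional noise stability by thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Neeman's multidimensional version of Borell's
noise stability theorem, including its equality cases. After adding one
dimension and a small linear penalty, we optimize the sets one at a time, and
this flattens them into parallel half-spaces.
\end{abstract}

\section{Introduction}

Borell~\cite{Borell} proved that, among pairs of sets with given Gaussian
measures, parallel half-spaces are the most likely to contain two positively
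correlated Gaussian vectors. Neeman~\cite{Neeman} extended this to any number
of vectors, and deduced Borell's inequalities for exit times of the
Ornstein-Uhlenbeck process. The purpose of this note is to give a simpler proof
of Neeman's theorem.

We write $\gamma_n$ for the standard Gaussian measure on $\R^n$ and $\Phi$ for
the distribution function of $\gamma_1$. \emph{Parallel half-spaces} are sets
$\{x : x \cdot u \le b_i\}$ with a common unit vector $u$; we allow
$b_i = \pm\infty$.

\begin{theorem}[Neeman]\label{thm:main}
Let $X = (X_1, \dots, X_k)$ be a centered Gaussian vector with covariance
$M \otimes I_n$, where $M = (m_{ij})$ is positive semidefinite, $m_{ii} = 1$ and
$m_{ij} \ge 0$. If $A_1, \dots, A_k \subset \R^n$ are measurable and
$B_1, \dots, B_k$ are parallel half-spaces with $\gamma_n(B_i) = \gamma_n(A_i)$,
then
\begin{equation}\label{eq:main}
 \Pr(X_i \in A_i \text{ for all } i) \le \Pr(X_i \in B_i \text{ for all } i).
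\end{equation}
Suppose also that $M$ is positive definite and $0 < \gamma_n(A_i) < 1$ for all
$i$. Then equality holds if and only if $A_i$ and $A_j$ are parallel
half-spaces, up to null sets, whenever $i \ne j$ and $m_{ij} > 0$.
\end{theorem}

In particular, if $k \ge 2$ and the pairs with $m_{ij} > 0$ form a connected
graph on $\{1, \dots, k\}$, then equality forces all the $A_i$ to be parallel
half-spaces. Other means and variances are handled by an affine change of each
variable, with $A_i$ and $B_i$ measured by the law of $X_i$.

The arXiv version of~\cite{Neeman} states the equality cases without any
non-degeneracy assumption. Its argument, however, uses that $M$ is positive
definite, that every $m_{ij}$ is positive, and that $0 < \gamma_n(A_i) < 1$,
and the unrestricted statement is false. Equality holds for arbitrary sets if
$M = I_k$, and for arbitrary $A_2, \dots, A_k$ if $A_1$ is null. For a singular
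example, let $X_3$ be a positive multiple of $X_1 + X_2$, let
$A_1 = A_2 = \{x : x \cdot u \le 0\}$, and let $A_3$ be any superset of $A_1$.

The case $k = 2$ has been proved by symmetrization~\cite{Borell}, by a semigroup
argument~\cite{MN}, by stochastic calculus~\cite{Eldan}, and by the calculus of
variations~\cite{Heilman}. Isaksson and Mossel~\cite{IM} used spherical
rearrangement to prove~\eqref{eq:main} when $M^{-1}$ is non-positive off the
diagonal. For general $M$, the only approach that we know of is Neeman's (see
also~\cite{Ledoux}). It proves a Gaussian Jensen inequality along the
Ornstein-Uhlenbeck semigroup, and verifies its hypothesis by computing the
Hessian of the right side of~\eqref{eq:main} as a function of the measures. The
equality cases then use the kernel of the resulting matrix, the injectivity of
the semigroup, and a gradient bound of Bakry and Ledoux.

We need none of these tools, and no isoperimetric or rearrangement theorem.
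Our starting point is that the left side of~\eqref{eq:main} is linear in each
indicator $1_{A_i}$, so the best choice of one set, given the others, is a
superlevel set. Because $m_{ij} \ge 0$, any cone of directions in which the
other sets are monotone is inherited by the new set. A small linear penalty in
an extra coordinate makes the cone strictly wider, and on repetition it opens
into a half-space. The equality cases will follow from~\eqref{eq:main} itself,
by magnifying the sets.

\section{Thresholding}

Repeatedly replacing a set by a superlevel set of a smoothed indicator is the
thresholding scheme of Merriman, Bence and Osher~\cite{MBO}; Esedo\={g}lu and
Otto~\cite{EO} showed that each step of that scheme improves an energy.
Widening a cone of monotonicity is a device from Caffarelli's work on free
boundaries~\cite{Caffarelli}. In Gaussian space, the closest works are those of
Barchiesi, Brancolini and Julin~\cite{BBJ}, who penalized the perimeter using
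the barycenter, and Heilman~\cite{Heilman}, who adapted their method to noise
stability. Both go through the existence, regularity and second variation of an
optimizer. Our penalty favors half-spaces, whereas theirs opposes them, and we
will need none of those three steps.

For Borel sets $S_1, \dots, S_k$ in any $\R^d$, write
\[
 \Lambda(S) = \Pr(X_i \in S_i \text{ for all } i),
\]
where $X$ is a centered Gaussian vector with covariance $M \otimes I_d$.
Changing one $S_i$ on a set of Gaussian measure $\delta$ changes $\Lambda(S)$ by
at most $\delta$; in particular, nothing is lost by considering only Borel sets.
Throughout this section, $k \ge 2$ and $M$ is positive definite.

An \emph{$L$-subgraph} is a set $\{(x,y) \in \R^n \times \R : y \le w(x)\}$,
where $w : \R^n \to \R$ is $L$-Lipschitz. We will show that arbitrary sets can
be traded for almost flat subgraphs at almost no cost.

\begin{proposition}\label{prop:flat}
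Let $A_1, \dots, A_k \subset \R^n$ satisfy $0 < \gamma_n(A_i) < 1$. For all
$\eps, L > 0$ there are $L$-subgraphs $S_1, \dots, S_k$ with
$\gamma_{n+1}(S_i) = \gamma_n(A_i)$ and $\Lambda(A) \le \Lambda(S) + k\eps$.
\end{proposition}

We first record how $\Lambda$ depends on a single set. Fix $i$, and put
$Z_j = X_j - m_{ij} X_i$. The vector $Z = (Z_j)_{j \ne i}$ is uncorrelated with
$X_i$ and hence independent of it, so
\begin{equation}\label{eq:g}
 \Lambda(S) = \int_{S_i} g \, d\gamma_d,
 \quad \text{where} \quad
 g(v) = \Pr(m_{ij} v + Z_j \in S_j \text{ for all } j \ne i).
\end{equation}
Since $M$ is positive definite, $Z$ has a Gaussian density $\rho$, and
translating $\rho$ by a vector $z$ changes it by at most
$|z| \int |\nabla \rho|$ in $L^1$. Therefore $g$ is $\kappa$-Lipschitz, for a
constant $\kappa > 0$ that depends only on $M$ and $d$.

Now take $d = n+1$, fix $\eps > 0$, and let
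$\theta = \kappa/(\kappa + \eps) < 1$. Call a subset of $\R^n \times \R$ a
\emph{lower set} if, along with $(x,y)$, it contains $(x,y')$ for all $y' < y$.

\begin{lemma}\label{lem:contract}
Let $G(x,y) = g(x,y) - \eps y$ and $\lambda \in \R$.
\begin{enumerate}
 \item[(a)] If the $S_j$, $j \ne i$, are lower sets, then $\{G \ge \lambda\}$ is
 a $(\kappa/\eps)$-subgraph and $\{G = \lambda\}$ is null.
 \item[(b)] If they are $L$-subgraphs, then $\{G \ge \lambda\}$ is a
 $\theta L$-subgraph.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $g$ is non-increasing in $y$, because $m_{ij} \ge 0$. Thus
$G(x, \cdot)$ decreases strictly and continuously from $+\infty$ to $-\infty$.
It follows that $\{G = \lambda\}$ is the graph of a function $w$, and so is null,
and that $\{G \ge \lambda\} = \{y \le w(x)\}$. To see that $w$ is
$\ell$-Lipschitz, it is enough to check that
\begin{equation}\label{eq:cone}
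 g(x + h, y - \ell |h|) \ge g(x,y) - \eps \ell |h|
 \quad \text{for all } x, y, h.
\end{equation}
Indeed, this says that $G(x+h, y - \ell|h|) \ge G(x,y)$, which for $y = w(x)$
gives $w(x+h) \ge w(x) - \ell |h|$.

For (a), we have $g(x+h, y - \ell|h|) \ge g(x+h, y) \ge g(x,y) - \kappa |h|$,
which is~\eqref{eq:cone} with $\ell = \kappa/\eps$.

For (b), translation by $m_{ij} (h, -L|h|)$ maps the $L$-subgraph $S_j$ into
itself, again because $m_{ij} \ge 0$. Hence $g(x+h, y - L|h|) \ge g(x,y)$. As
$g$ is $\kappa$-Lipschitz,
\[
 g(x+h, y - \theta L |h|) \ge g(x,y) - \kappa (1 - \theta) L |h|.
\]
Since $\kappa(1-\theta) = \eps\theta$, this is~\eqref{eq:cone} with
$\ell = \theta L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Consider the penalized quantity
\[
 \Lambda_\eps(S) = \Lambda(S) - \eps \sum_{i=1}^k \int_{S_i} y \, d\gamma_{n+1}(x,y).
\]
Start from the lower sets $S_i = A_i \times \R$, for which
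$\Lambda_\eps(S) = \Lambda(A)$. By~\eqref{eq:g}, $\Lambda_\eps(S)$ equals
$\int_{S_i} G \, d\gamma_{n+1}$ plus terms that do not involve $S_i$. Replace
$S_i$ by the set $S_i' = \{G \ge \lambda\}$ of the same measure; such a $\lambda$
exists because the level sets of $G$ are null. This does not decrease
$\Lambda_\eps$, as one sees by integrating
$(1_{S_i'} - 1_{S_i})(G - \lambda) \ge 0$.

Make this replacement for $i = 1, \dots, k$ in turn, always computing $G$ from
the current sets, and call that a round. By Lemma~\ref{lem:contract}(a), all the
sets are $(\kappa/\eps)$-subgraphs after one round. By
Lemma~\ref{lem:contract}(b), they are $(\theta^r \kappa/\eps)$-subgraphs after
$r$ more rounds. Stop when $\theta^r \kappa/\eps \le L$. Since
$\int |y| \, d\gamma_{n+1} \le 1$, the final sets satisfy
$\Lambda(A) \le \Lambda_\eps(S) \le \Lambda(S) + k\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

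Let $a_i = \gamma_n(A_i)$. In every dimension, the value of $\Lambda$ on parallel
half-spaces of measures $a_1, \dots, a_k$ is
\[
 J(a) = \Pr(Y_i \le \Phi^{-1}(a_i) \text{ for all } i), \qquad Y \sim N(0, M),
\]
so~\eqref{eq:main} says that $\Lambda(A) \le J(a)$. This is trivial if $k = 1$ or
some $a_i = 0$, and an index with $a_i = 1$ can be dropped. We therefore assume
that $k \ge 2$ and $0 < a_i < 1$.

It also suffices to treat positive definite $M$. Indeed, let
$X^\delta = \sqrt{1-\delta}\, X + \sqrt{\delta}\, W$, where $W$ is an independent
standard Gaussian vector. Its matrix $(1-\delta) M + \delta I_k$ is positive
definite and satisfies our hypotheses. As $\delta \to 0$ we have
$f(X_i^\delta) \to f(X_i)$ in $L^1$ for bounded continuous $f$, and hence for
all $f \in L^1(\gamma_n)$, since $X_i^\delta$ and $X_i$ both have law
$\gamma_n$. So both sides of~\eqref{eq:main} pass to the limit.

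Now take the sets $S_i = \{y \le w_i(x)\}$ from Proposition~\ref{prop:flat}.
Since $|w_i(x) - w_i(0)| \le L|x|$, the set $S_i$ differs from
$\{y \le w_i(0)\}$ on a set of measure at most $L\sqrt n$. In particular, that
half-space has measure within $L \sqrt n$ of $a_i$, so $S_i$ differs from
$\{y \le \Phi^{-1}(a_i)\}$ on a set of measure at most $2L\sqrt n$. Thus
\[
 \Lambda(A) \le \Lambda(S) + k\eps \le J(a) + 2kL\sqrt n + k\eps,
\]
and letting $L, \eps \to 0$ proves~\eqref{eq:main}.

\medskip

We turn to the equality cases, for which $M$ is positive definite and
$0 < a_i < 1$. Call a tuple of sets \emph{optimal} if it gives equality
in~\eqref{eq:main}. The condition in the theorem is sufficient for optimality,
because both sides of~\eqref{eq:main} factor over the connected components of
the graph $\{ij : m_{ij} > 0\}$. To prove that it is necessary, we first show
that optimal sets can be magnified, each around a point of our choice. This is in
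the spirit of~\cite{CK,MN}, where optimizers are shown to remain optimal under
smoothing; the passage from sets to functions through subgraphs also appears
in~\cite{MN}.

\begin{lemma}\label{lem:zoom}
If $(A_i)_i$ is optimal, then so is $((A_i - z_i)/s)_i$ for all $0 < s < 1$ and
$z_1, \dots, z_k \in \R^n$.
\end{lemma}

\begin{proof}
Let $t = \sqrt{1 - s^2}$ and $f_i(x) = \gamma_n((A_i - tx)/s)$. If $X'$ is an
independent copy of $X$, then $sX' + tX$ has the law of $X$. Hence
$\int f_i \, d\gamma_n = a_i$, and
\[
 \Lambda(A)
 = \E \Lambda\Big(\frac{A_1 - tX_1}{s}, \dots, \frac{A_k - tX_k}{s}\Big)
 \le \E J(f_1(X_1), \dots, f_k(X_k))
 \le J(a).
\]
The first inequality is~\eqref{eq:main} for each fixed value of $X$. The second
is~\eqref{eq:main} in $\R^{n+1}$ for the sets $\{y \le \Phi^{-1}(f_i(x))\}$.
The two ends are equal and $X$ has a positive density, so the claim holds for
almost every $(z_1, \dots, z_k)$. It then holds everywhere: translation is
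continuous in $L^1_{\mathrm{loc}}$, so both sides of~\eqref{eq:main} for the
sets $(A_i - z_i)/s$ are continuous in $(z_1, \dots, z_k)$.
\end{proof}

Fix $i$, and let $P$ and $Q$ be the supports of the restrictions of $\gamma_n$ to
$A_i$ and to its complement, respectively.

\begin{lemma}\label{lem:shift}
If $(A_1, \dots, A_k)$ is optimal, $p \in P$, $q \in Q$ and $j \ne i$, then
$A_j + m_{ij}(p - q) \subset A_j$ up to a null set.
\end{lemma}

\begin{proof}
For any optimal tuple, the continuous function $g$ in~\eqref{eq:g} satisfies
$g(p) \ge g(q)$ for $p \in P$ and $q \in Q$. Otherwise we could exchange a small
piece of $A_i$ near $p$ for a piece of the complement near $q$ of the same
measure. This would increase $\Lambda$, contradicting~\eqref{eq:main}.

Apply this observation to the tuple in Lemma~\ref{lem:zoom}, with $z_i = q$. The
points $p$ and $q$ become $(p-q)/s$ and $0$, and so for all $(z_j)_{j \ne i}$,
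\begin{multline*}
 \Pr(z_j + m_{ij}(p-q) + sZ_j \in A_j \text{ for all } j \ne i) \\
 \ge \Pr(z_j + sZ_j \in A_j \text{ for all } j \ne i).
\end{multline*}
As $s \to 0$, both sides converge in $L^1_{\mathrm{loc}}$ as functions of
$(z_j)_{j \ne i}$, giving
\[
 \prod_{j \ne i} 1_{A_j}(z_j + m_{ij}(p-q)) \ge \prod_{j \ne i} 1_{A_j}(z_j)
 \quad \text{almost everywhere.}
\]
Every $A_j$ has positive measure, so Fubini's theorem finishes the proof.
\end{proof}

Finally, let $(A_1, \dots, A_k)$ be optimal, take $j \ne i$ with $m_{ij} > 0$,
and set
\[
 T = \{h \in \R^n : A_j + m_{ij} h \subset A_j \text{ up to a null set}\}.
\]
This is a closed set with $T + T \subset T$. Also $T \ne \R^n$, since a set that
is invariant up to null sets under every translation has measure $0$ or $1$.

The closed non-empty sets $P$ and $Q$ cover $\R^n$, so they share a point $x_0$.
By Lemma~\ref{lem:shift}, $T$ contains $P - x_0$ and $x_0 - Q$, and therefore
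$T \cup (-T) = \R^n$. It follows that $h \in T$ implies $h/2 \in T$: the only
alternative is $-h/2 \in T$, and then $h/2 = h + (-h/2) \in T$ after all. Thus
$T$ is a closed convex cone other than $\R^n$, and so
$T \subset \{h : h \cdot u \le 0\}$ for some unit vector $u$. Consequently
\[
 P \subset \{x : x \cdot u \le x_0 \cdot u\}
 \quad \text{and} \quad
 Q \subset \{x : x \cdot u \ge x_0 \cdot u\}.
\]
Up to a null set, then, $A_i$ is a half-space with outer normal $u$. Exchanging
$i$ and $j$ shows that $A_j$ is also a half-space, say with outer unit normal
$u'$. But then $T = \{h : h \cdot u' \le 0\}$, which forces $u' = u$. This proves
Theorem~\ref{thm:main}. \qed

\end{document}
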